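# Two-point flux schemes for arbitrary diffusion tensors on arbitrary meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-point flux finite volume schemes are linear, symmetric, conservative and monotone, but their convergence theory requires a mesh that is orthogonal for the diffusion tensor. We show that this restriction disappears when the transmissibilities are suitably chosen. We consider the Neumann problem on a convex polytope, for a symmetric and uniformly elliptic tensor that is only measurable. On every mesh of size $h$ we construct nonnegative transmissibilities, linking cells at distance $O(h)$, for which the $L^2$ error is at most $Ch\|f\|_0$. The constant depends only on the domain and on the ellipticity bounds. A conservative flux is computed locally from the cell values and converges at first order in $H(\mathrm{div})$. For smoother sources, any higher order is reached by a local treatment of the source term. In dimension three and higher, the same results hold on every simplicial mesh for the classical scheme, with one positive transmissibility per face. The proof rests on a symmetric mean value formula whose kernel is nonnegative and has finite reach.

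**Résumé.** Pour tout tenseur de diffusion mesurable, symétrique et uniformément elliptique, et pour tout maillage, nous construisons un schéma de volumes finis à flux à deux points, local et monotone, qui converge à l'ordre un pour le problème de Neumann. En dimension au moins trois, une transmissibilité positive par face suffit.

## Introduction

The two-point flux approximation is the simplest finite volume method for the equation $-\operatorname{div}(A\nabla u)=f$. It has one unknown per cell and reads
$$\sum_L\tau_{KL}\,(u_K-u_L)=\int_Kf\,dx,\qquad \tau_{KL}=\tau_{LK}\ge0 .$$
The coefficients $\tau_{KL}$ are called transmissibilities. Such a scheme is linear, symmetric and conservative, and it obeys the maximum principle.

Its convergence is known on meshes that are orthogonal for the tensor, see Herbin [22] and Eymard, Gallouët and Herbin [14, 15]. Baranger, Maitre and Oudin [4] obtained it by lumping the Raviart-Thomas mass matrix. Dubois, Greff and Pierre [13] derived it from a Petrov-Galerkin formulation. Their aim was a discrete gradient that is local, conforming in $H(\mathrm{div})$ and computed from the scalar unknown alone. For the Laplace operator on acute triangles they proved
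$$\|u-u_{\mathcal T}\|_0+\|p-p_{\mathcal T}\|_{H(\mathrm{div})}\le Ch\|f\|_1,$$
where $p$ is the exact flux. They asked for extensions to three dimensions, to general diffusion and to higher degree.

For general tensors and meshes, one usually gives up one of the above properties, see the review by Droniou [12]. Multipoint schemes [1] lose monotonicity. Nordbotten, Aavatsmark, Eigestad and Keilegavlen [24, 28] showed that this is unavoidable for nine-point schemes that are exact on affine solutions. The schemes of Le Potier [25] preserve positivity but are nonlinear. On Cartesian grids, wider nonnegative stencils are available for regular tensors [16]. For measurable tensors, Stroock and Zheng [30] constructed convergent symmetric Markov chains on lattices, without a rate. In the plane, Desbrun, Donaldson and Owhadi [11] obtained nonnegative conductances on triangulations adapted to the harmonic coordinates of the tensor.

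A measurable tensor brings a second difficulty, since polynomial methods may then converge arbitrarily slowly [3]. Numerical homogenization restores a uniform rate, see Babuška and Lipton [2], Grasedyck, Greff and Sauter [17], Målqvist and Peterseim [27], and the more recent works [20, 21]. These methods do not control the signs of the matrix entries.

In this paper we show that none of these properties has to be given up. **For every measurable, symmetric, uniformly elliptic tensor and every mesh, there is a local two-point scheme that satisfies the above estimate, together with $\|u-u_{\mathcal T}\|_0\le Ch\|f\|_0$.** With a local quadrature of the source and a local reconstruction, it can be given any prescribed order. **In dimension $d\ge3$, the scheme can be chosen to link only cells that share a face, on any simplicial mesh.** No angle condition or shape regularity is needed. To our knowledge, no local monotone scheme was known to be of first order uniformly over measurable tensors. The negative results quoted above do not apply, because the individual two-point fluxes are not asked to be exact on affine functions sampled at cell centres.

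The main idea is to replace the differential operator by an exact mean value formula that is at once symmetric, nonnegative and of finite reach. Non-symmetric formulas are due to Caffarelli and to Blank and Hao [7]. Symmetric kernels of finite reach, without a sign, come from the wave equation as in [5, 9]. We use the former to repair the sign of the latter, and then discretise the formula without losing the sign. In three dimensions the links between distant cells can be routed through the mesh without crossing, an idea that appears for continuous media in Camar-Eddine and Seppecher [8].

These are existence results, and the constants are large. We treat the Neumann condition, whereas [13] considers the Dirichlet condition.

Section 1 gives the notations and the classical estimates that we use. The mean value formula is proved in section 2, and the transmissibilities are constructed in section 3. Section 4 contains the error estimates. In section 5 we retrieve the scheme with one transmissibility per face. Three technical proofs are given in the annexes.

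## 1. Background and notations

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open convex polytope. The scalar product of $L^2(\Omega)$ is $(\cdot,\cdot)_0$, the norm of $H^k(\Omega)$ is $\|\cdot\|_k$, and $\mathbf 1$ is the constant function. The tensor $A$ is measurable and symmetric, with eigenvalues in $[1,\kappa]$. We fix an integer $m\ge1$, the order to be reached. The positive constants $c$ and $C$ depend only on $\Omega$, $\kappa$ and $m$.

For $f\in L^2(\Omega)$ with zero mean, $u\in H^1(\Omega)$ is the function with zero mean such that
$$(A\nabla u,\nabla w)_0=(f,w)_0\qquad\text{for all }w\in H^1(\Omega).\tag{1}$$
We set $p=A\nabla u$. The self-adjoint operator associated with (1) is denoted $\mathcal L$, so that $\mathcal Lu=f$.

### Meshes and schemes

A mesh $\mathcal T$ of size $h$ is a finite partition of $\Omega$ into measurable cells of positive measure and of diameter at most $h$. The space of cellwise constant functions is $P^0$, and $\Pi_0$ is the orthogonal projection onto it.

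**Definition 1.** A *two-point scheme* is a family $\tau_{KL}=\tau_{LK}\ge0$, indexed by pairs of distinct cells, whose positive entries form a connected graph. Its operator is
$$(\mathcal L_{\mathcal T}v)_K=\frac1{|K|}\sum_L\tau_{KL}(v_K-v_L),\qquad v\in P^0.\tag{2}$$
The discrete solution is the unique $u_{\mathcal T}\in P^0$ with zero mean such that $\mathcal L_{\mathcal T}u_{\mathcal T}=\Pi_0f$.

Balls are relative to the domain: $B(x,r)=\{y\in\Omega:|y-x|<r\}$, with $x\in\Omega$. They are convex, and their measure is comparable to $r^d$ when $r\le\operatorname{diam}\Omega$.

A partition into sets of diameter at most $\ell/4$ can be *merged at scale* $\ell$. To do so, take a maximal $\ell$-separated family of points $z\in\Omega$, mark one point in each set, and attach the set to a point $z$ nearest to its mark. The unions $Q_z$ so obtained satisfy
$$B(z,\ell/4)\subset Q_z\subset B(z,2\ell).\tag{3}$$

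### Local operators

We use a second length $H\ge h$, assumed small in terms of $\Omega$. It is set to a fixed multiple of $h$ in section 3.2. Until then no constant depends on $H/h$. We call *blocks* the sets $Q_z$ of a partition that satisfies (3) with $\ell=H$ and with $H$-separated centres. The averaging operator on the blocks is denoted $\Pi_2$.

We write $\langle v,w\rangle=H^{-d}(v,w)_0$. Kernels are normalised accordingly, so that $Tw(x)=\langle T(x,\cdot),w\rangle$. Inequalities between operators always mean pointwise inequalities between their kernels. The indicator of $\{|x-y|<jH\}$, and the operator with that kernel, are both denoted $\chi_j$.

A linear operator $T$ has *reach* $r$ if $(Tv,w)_0=0$ whenever the supports of $v$ and $w$ are at distance greater than $r$. It is *local* if it has reach $CH$ and norm at most $C$ on $L^2$. Scalar and vector fields are both allowed. Sums, products and adjoints of local operators are local. An operator defined on $P^0$ is extended to $L^2(\Omega)$ by composition with $\Pi_0$. Finally we set
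$$|w|_H^2=H^{-d-2}\iint_{|x-y|<H}|w(x)-w(y)|^2\,dx\,dy .$$

**Lemma 1.** *If $w\in L^2(\Omega)$ has zero mean, then $\|w\|_0\le C|w|_H$. If $T$ is local and $T\mathbf 1=0$, then*
$$\|Tw\|_0\le CH|w|_H\quad\text{for all }w\in L^2(\Omega),$$
*and there is a local operator $T^\flat$ such that $Tw=H\,T^\flat\nabla w$ for all $w\in H^1(\Omega)$.*

The proof is given in Annex A.

### Classical estimates

Let $B=B(x,r)$ with $r\le\frac14\operatorname{diam}\Omega$. Let $H^1_\bullet(B)$ be the space of the functions of $H^1(\Omega)$ that vanish outside $B$. A function $v\in H^1(B)$ is called *harmonic in $B$* if $\int_BA\nabla v\cdot\nabla w=0$ for all $w\in H^1_\bullet(B)$.

We denote by $G_Bf\in H^1_\bullet(B)$ the solution of (1) with test functions in $H^1_\bullet(B)$. The Poincaré-Friedrichs inequality gives
$$\|G_Bf\|_0+r\|\nabla G_Bf\|_0\le Cr^2\|f\|_{0,B},\tag{4}$$
and $u-G_Bf$ is harmonic in $B$. We use the three following facts.

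**(E1)** Let $v$ be harmonic in $B$ and let $B'=B(x,tr)$, with $t<1$ fixed. For some $\alpha>0$ depending only on $\Omega$ and $\kappa$,
$$\sup_{B'}v_+\le\frac C{r^d}\int_Bv_+,\qquad |v(y)-v(y')|\le\frac{C|y-y'|^\alpha}{r^{d+\alpha}}\int_B|v|\quad(y,y'\in B').$$
If $v\ge0$, then $\sup_{B'}v\le C\inf_{B'}v$.

**(E2)** For $0<t\le1$, the usual heat kernel of $\mathcal L$ lies between $ct^{-d/2}e^{-C|x-y|^2/t}$ and $Ct^{-d/2}$.

**(E3)** The operator $\cos(t\sqrt{\mathcal L})$ has reach $\sqrt\kappa\,|t|$.

The first is the De Giorgi-Nash-Moser theory [19, chapter 4]. It extends to the Neumann boundary by a bi-Lipschitz flattening and an even reflection. For (E2) we refer to [18, chapter 3], and for (E3) to [29].

## 2. A symmetric mean value formula

We begin with a non-symmetric formula. What matters is that its kernel is bounded below on more than half of its reach.

**Lemma 2.** *There is an operator $M_0$ with $c\chi_{17}\le M_0\le C\chi_{22}$ such that $M_0v=v$ on $Q_z$ whenever $v$ is harmonic in $B(z,20H)$.*

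We set $W=\mathrm{Id}-M_0$. This operator is local and $W\mathbf 1=0$. On $Q_z$ we have $Wu=WG_{B(z,20H)}f$. By (4) and the bounded overlap of these balls, there is a local operator $D_0$ such that
$$Wu=H^2D_0f.\tag{5}$$

*Proof.* Let $B=B(z,20H)$ and $B'=B(z,19H)$. Let $v$ be harmonic in $B$, and let $s$ be the supremum of $v_+$ on $B(z,39H/2)$. By (E1), $s\le C\langle1_B,v_+\rangle$. The Harnack inequality for $s-v$ gives
$$v_-(y)\le s-v(y)\le C\,(s-v(x))\qquad\text{for }x\in Q_z,\ y\in B'.$$
Averaging in $y$, we obtain constants $c\le C$ such that
$$v(x)\le C\langle1_B,v_+\rangle-c\langle1_{B'},v_-\rangle\qquad\text{for }x\in Q_z.\tag{6}$$

Consider in $L^1(Q_z\times B)$ the finite sums $V(x,y)=\sum_ig_i(x)v_i(y)$, with $g_i$ bounded and $v_i$ harmonic in $B$. By (6), the linear form $V\mapsto\int_{Q_z}V(x,x)\,dx$ is dominated by the sublinear functional
$$V\mapsto H^{-d}\iint\big(CV_+-c\,1_{B'}(y)V_-\big)\,dx\,dy.$$
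The Hahn-Banach theorem extends it to $L^1(Q_z\times B)$ with the same domination. The extension reads $V\mapsto H^{-d}\iint M_0V$, and the domination means that $c\,1_{B'}(y)\le M_0(x,y)\le C$. We set $M_0(x,y)=0$ for $x\in Q_z$ and $y\notin B$. The stated bounds follow from $Q_z\subset B(z,2H)$. ∎

**Proposition 1 (Symmetric mean value formula).** *There are a constant $\sigma>0$, depending only on $\Omega$ and $\kappa$, and a self-adjoint operator $M$ such that*
$$M\mathbf 1=\mathbf 1,\qquad c\chi_{24}\le M\le C\chi_C,\tag{7}$$
$$\mathcal L_H:=\frac{\mathrm{Id}-M}{\sigma H^2}=\mathcal L\Gamma-H^{-2}W^*ZW.\tag{8}$$
*Here $\Gamma$ and $Z$ are self-adjoint and local. The operator $\Gamma$ is a function of $\mathcal L$, takes its values in the domain of $\mathcal L$, and satisfies $\Gamma\mathbf 1=\mathbf 1$. Moreover, with $\Phi=\mathrm{Id}-\sigma H^2\mathcal L\Gamma$, the operators $H\nabla\Gamma$ and $H\nabla\Phi$ are local, and*
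$$\|\nabla(u-\Gamma u)\|_0\le CH\|f\|_0.\tag{9}$$

Relations (5) and (8) give
$$\mathcal L_Hu=(\Gamma-W^*ZD_0)f.\tag{10}$$
Thus $Mu=u$ exactly at every point whose distance to the support of $f$ exceeds $CH$. The operator $\mathcal L_H$ has the form (2), but with a continuum of cells.

*Proof.* **Truncation of the heat kernel.** We have $e^{-\lambda^2}=\int g(t)\cos(t\lambda)\,dt$ with $g(t)=(4\pi)^{-1/2}e^{-t^2/4}$. Let $\zeta\ge0$ be smooth and even, equal to 1 on $[-\frac12,\frac12]$ and supported in $(-1,1)$. For an integer $J\ge24$, let $g_J$ be the function $g(t)\zeta(\sqrt\kappa\,t/J)$ divided by its integral. Set
$$\phi(\lambda)=\int g_J(t)\cos(t\lambda)\,dt,\qquad\Phi=\phi(H\sqrt{\mathcal L}).$$
By (E3), $\Phi$ has reach $JH$. Until $J$ is chosen, the constants do not depend on it.

The derivatives of $g_J-g$ of order at most $2d$ have $L^1$ norms at most $Ce^{-cJ^2}$. Hence
$$|\phi(\lambda)-e^{-\lambda^2}|\le Ce^{-cJ^2}(1+\lambda^2)^{-d}.$$
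The operator $(\mathrm{Id}+H^2\mathcal L)^{-d/2}$ is a fixed multiple of $\int_0^\infty t^{d/2-1}e^{-t}e^{-tH^2\mathcal L}\,dt$. By (E2), $e^{-t\mathcal L}$ maps $L^2$ to $L^\infty$ with norm at most $C\max(1,t^{-d/4})$. So $(\mathrm{Id}+H^2\mathcal L)^{-d/2}$ maps $L^2$ to $L^\infty$, and by duality $L^1$ to $L^2$, with norm at most $CH^{-d/2}$.

Factoring this operator out on both sides, we see that $\Phi-e^{-H^2\mathcal L}$ has a normalised kernel bounded by $Ce^{-cJ^2}$. With (E2) we obtain a constant $c_1>0$ such that
$$c_1\chi_{24}-Ce^{-cJ^2}\chi_J\le\Phi\le C\chi_J.\tag{11}$$

**Correction of the sign.** For $j\ge2$ consider
$$N_j=W^*\chi_jW=\chi_j-M_0^*\chi_j-\chi_jM_0+M_0^*\chi_jM_0.$$
The two subtracted kernels are at most $C\chi_{j+22}$.

The last kernel is at least $c\chi_{j+23}$. Indeed, let $|x-y|<(j+23)H$. The segment $[x,y]$ contains points $x_1,y_1$ with $|x-x_1|\le16H$, $|y-y_1|\le16H$ and $|x_1-y_1|\le(j-2)H$. Then $M_0(x',x)\chi_j(x',y')M_0(y',y)\ge c$ for all $x'\in B(x_1,H)$ and $y'\in B(y_1,H)$.

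There are therefore $C_1>0$ and $q\in(0,1)$, independent of $j$, with $N_j\ge C_1(q\chi_{j+23}-\chi_{j+22})$. The weighted sum of these bounds telescopes:
$$N:=\frac{c_1}{2C_1}\sum_{j=2}^Jq^jN_j\ \ge\ \frac{c_1}2\big(q^{J+1}\chi_{J+23}-\chi_{24}\big).\tag{12}$$
The gain in (12) decays exponentially in $J$, whereas the loss in (11) is Gaussian. We fix $J$ so that $Ce^{-cJ^2}\le\frac{c_1}2q^{J+1}$. Then $M=\Phi+N\ge\frac{c_1}2\chi_{24}$. Since $\Phi\mathbf 1=\mathbf 1$ and $N\mathbf 1=0$, property (7) holds.

**Factorisation.** Let $\sigma=\frac12\int t^2g_J\,dt$. Then $1-\phi(\lambda)=\sigma\lambda^2\gamma(\lambda)$, with
$$\gamma(\lambda)=\frac1\sigma\int g_J(t)\int_0^{|t|}(|t|-s)\cos(s\lambda)\,ds\,dt,\qquad\gamma(0)=1.$$
By (E3), $\Gamma=\gamma(H\sqrt{\mathcal L})$ is local. Relation (8) holds with $Z=\frac{c_1}{2C_1\sigma}\sum_{j=2}^Jq^j\chi_j$. The functions $\lambda\gamma$, $\lambda^2\gamma$, $\lambda\phi$ and $(1-\gamma)/\lambda$ are bounded, and $\|\nabla w\|_0\le\|\sqrt{\mathcal L}\,w\|_0$. The remaining assertions follow from the spectral theorem. ∎

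## 3. Construction of the transmissibilities

Averaging the kernel $M$ over pairs of cells would preserve its sign. However, it would create a consistency error that need not tend to zero when $H/h$ is fixed. We remove that error with a small correction of finite rank in each block.

### 3.1 Local representation of the solutions

**Proposition 2.** *There are an integer $n\le C$, a local operator $D$ and, for each block, functions $\beta_{z,i}$ and $\theta_{z,i}$, $1\le i\le n$, with the following properties.*

1. *The function $\beta_{z,i}$ vanishes outside $Q_z$. On $Q_z$ it satisfies $|\beta_{z,i}|\le C$ and $|\beta_{z,i}(x)-\beta_{z,i}(y)|\le C(|x-y|/H)^\alpha$.*
2. *The function $\theta_{z,i}$ vanishes outside $B(z,3H)$, has zero mean, and $|\theta_{z,i}|\le1$.*
3. *Let $Xw=\sum_{z,i}\langle\theta_{z,i},w\rangle\beta_{z,i}$. For every integer $0\le k\le2m-1$ and every source $f\in H^k(\Omega)$,*
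$$\big\|(\mathrm{Id}-\Pi_2)(u-Xu-H^2Df)\big\|_0\le CH^{(k+3)/2}\|f\|_k.\tag{13}$$

Up to a constant and a local contribution of the source, the solution is thus described on each block by a bounded number of moments. The proof adapts known dimension counting arguments for harmonic functions and is given in Annex B.

The functions $\beta_{z,i}$ come from problems posed on balls of radius of order $\sqrt H$. This may be compared with the result of Ye [31], according to which local Galerkin constructions that see the tensor only at distance $O(H)$ cannot converge uniformly.

### 3.2 The scheme

We first merge the cells at scale $\ell=C_2h$, and call the resulting sets *groups*. We choose $C_2\ge4$ so large that, by (3), each cell of a group $g$ has measure at most $|g|/(4n)$. Adding cells one by one, we split $g$ into $2n$ unions of cells $g_1,\dots,g_{2n}$, each of measure at least $|g|/(4n)$. The averaging operator on the groups is denoted $\Pi_1$.

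Let $\delta\in(0,\frac12)$ be a small constant, fixed in proposition 3. We set $H=\delta^{-3/\alpha}\ell$, and obtain the blocks by merging the groups at scale $H$. Since groups have diameter at most $4\ell$,
$$|\beta_{z,i}-\Pi_1\beta_{z,i}|\le C\delta^3.\tag{14}$$

Let $\omega_{z,i}\in P^0$ be the multiple of
$$\sum_{g\subset Q_z}|g|\left(\frac{1_{g_{2i-1}}}{|g_{2i-1}|}-\frac{1_{g_{2i}}}{|g_{2i}|}\right)$$
such that $\langle\omega_{z,i},\omega_{z,i}\rangle=1$. The displayed function is bounded by $4n$, and the integral of its square is at least $|Q_z|$. Hence $|\omega_{z,i}|\le C$. The $\omega_{z,i}$ have disjoint supports, and $\Pi_1\omega_{z,i}=0$.

We define an interpolation $I:L^2(\Omega)\to P^0$ and a reconstruction $R:P^0\to L^2(\Omega)$ by
$$Iw=\frac{\Pi_1w-\delta\Pi_2w}{1-\delta}+\delta\sum_{z,i}\langle\theta_{z,i},w\rangle\,\omega_{z,i},$$
$$Rv=(1-\delta)\Pi_1v+\delta\Pi_2v+\frac1\delta\sum_{z,i}\langle\omega_{z,i},v\rangle\,(\beta_{z,i}-\Pi_1\beta_{z,i}).$$
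The interpolation stores the moments of $w$ in a small oscillation of the cell values, and the reconstruction reads them back. The term $\delta\Pi_2v$ serves to make $R$ positive.

We have $I\mathbf 1=R\mathbf 1=\mathbf 1$. Also $R^*\mathbf 1=\mathbf 1$, because $R$ preserves integrals. Using $\Pi_1\Pi_2=\Pi_2\Pi_1=\Pi_2$ and the orthonormality of the $\omega_{z,i}$, we find
$$w-RIw=(\mathrm{Id}-\Pi_1)(w-Xw),\tag{15}$$
$$Sv:=v-IRv=(\mathrm{Id}-\Pi_1)v-\delta\sum_{z,i}\langle R^*\theta_{z,i},v\rangle\,\omega_{z,i}.\tag{16}$$
With $\mu=(1-\delta)^2/\sigma$, the discrete operator is defined on $P^0$ by
$$\mathcal L_{\mathcal T}=R^*\mathcal L_HR+\mu H^{-2}S^*S.\tag{17}$$

**Proposition 3 (Two-point structure).** *There is a choice of $\delta$, depending only on $\Omega$, $\kappa$ and $m$, for which (17) is the operator of a two-point scheme. Its transmissibilities satisfy*
$$c\,\frac{|K||L|}{h^{d+2}}\,1_{\{\operatorname{dist}(K,L)\le h\}}\le\tau_{KL}\le C\,\frac{|K||L|}{h^{d+2}}\,1_{\{\operatorname{dist}(K,L)\le Ch\}},\tag{18}$$
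*and*
$$(\mathcal L_{\mathcal T}v,v)_0\ge c\,|v|_H^2\qquad\text{for all }v\in P^0.\tag{19}$$

On a quasi-uniform mesh, each cell is therefore linked to a bounded number of cells. The transmissibilities between adjacent cells then have the usual size $h^{d-2}$.

*Proof.* In this proof the constants do not depend on $\delta$. Write $R=(1-\delta)\Pi_1+R_1$. The operator $R_1$ acts block by block. By (14), its kernel on $Q_z\times Q_z$ is $\delta H^d/|Q_z|+O(\delta^2)$. For small $\delta$ it lies between $0$ and $C\delta$.

Hence $R^*$ preserves positivity, acts block by block and fixes the constants. The values of the kernel of $R^*MR$ on $Q_z\times Q_{z'}$ are thus averages of the values of $M$ on the same set. They are nonnegative and bounded. By (7), they are at least $c$ when $|z-z'|<10H$, and they vanish when $|z-z'|>CH$.

Write (16) as $S=\mathrm{Id}-\Pi_1-R_2$. We have $|R^*\theta_{z,i}|\le1$. So the kernel of $R_2$ is $O(\delta)$, and it vanishes on $Q_z\times Q_{z'}$ unless $|z-z'|<5H$. Since $\Pi_1R_2=0$,
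$$R^*R=(1-\delta)^2\Pi_1+(1-\delta)(\Pi_1R_1+R_1^*\Pi_1)+R_1^*R_1,$$
$$S^*S=\mathrm{Id}-\Pi_1-R_2-R_2^*+R_2^*R_2.$$
By the choice of $\mu$, the two multiples of $\Pi_1$ cancel in (17). We obtain
$$\sigma H^2\mathcal L_{\mathcal T}=(1-\delta)^2\,\mathrm{Id}-\widetilde M,\qquad\widetilde M=R^*MR+R_3,$$
where the kernel of $R_3$ is $O(\delta)$ and vanishes on $Q_z\times Q_{z'}$ unless $|z-z'|<10H$. On these pairs of blocks $R^*MR\ge c$. For small $\delta$ we therefore have $c\chi_6\le\widetilde M\le C\chi_C$.

The kernel $\widetilde M$ is symmetric, and it takes a constant value $\widetilde M_{KL}$ on each product $K\times L$. Since $\mathcal L_{\mathcal T}\mathbf 1=0$, formula (2) holds with
$$\tau_{KL}=\frac{|K||L|}{\sigma H^{d+2}}\,\widetilde M_{KL}.$$
Once $\delta$ is fixed, $H$ is a constant multiple of $h$, and (18) follows. Finally,
$$(\mathcal L_{\mathcal T}v,v)_0=\frac1{2\sigma H^{d+2}}\iint\widetilde M(x,y)\,|v(x)-v(y)|^2\,dx\,dy,$$
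which gives (19). With lemma 1, this also shows that the graph is connected. ∎

From now on $\delta$ is fixed, so that $I$, $R$, $S$ and $H^2\mathcal L_{\mathcal T}$ are local.

## 4. Stability and convergence

**Theorem 1 (Error estimates).** *There are $h_0>0$ and $C$, depending only on $\Omega$, $\kappa$ and $m$, with the following property. For every tensor $A$ as in section 1 and every mesh of size $h\le h_0$, the two-point scheme of proposition 3 satisfies (a), (b) and (c) below.*

**(a)** *For every source $f\in L^2(\Omega)$,*
$$\|u-u_{\mathcal T}\|_0\le Ch\|f\|_0.$$

**(b)** *There is a linear operator $\mathcal G_{\mathcal T}:P^0\to H(\mathrm{div},\Omega)$ of reach $Ch$ such that $-\operatorname{div}\mathcal G_{\mathcal T}v=\mathcal L_{\mathcal T}v$ in $\Omega$ and $\mathcal G_{\mathcal T}v$ has zero normal trace on $\partial\Omega$. For every source $f\in H^1(\Omega)$,*
$$\|p-\mathcal G_{\mathcal T}u_{\mathcal T}\|_{H(\mathrm{div},\Omega)}\le Ch\|f\|_1.$$

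**(c)** *There are linear operators $F:L^2(\Omega)\to P^0$ and $\mathcal U:P^0\times L^2(\Omega)\to H^1(\Omega)$ of reach $Ch$, with $F$ preserving integrals, such that the following holds. For every source $f\in H^{2m-1}(\Omega)$, any solution of $\mathcal L_{\mathcal T}\hat u=Ff$ satisfies*
$$\big\|\nabla\big(u-\mathcal U(\hat u,f)\big)\big\|_0\le Ch^m\|f\|_{2m-1}.$$

The transmissibilities and the three operators do not depend on $f$. For (a) and (b) one may take $m=1$. The order in (a) is the best possible for piecewise constant functions.

The flux in (b) is local and is computed from the cell values alone, which is the requirement of [13]. In (c) the matrix is unchanged and only the quadrature of the source differs. That quadrature is not claimed to be positive.

*Proof.* **Consistency.** Let $T=\mu I^*S-H^2\mathcal L_HR$. This operator is local and $T\mathbf 1=0$. Since $SIw=I(w-RIw)$, definition (17) gives
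$$\mathcal L_{\mathcal T}Iw=R^*\mathcal L_Hw+H^{-2}T^*(w-RIw)\qquad\text{for all }w\in L^2(\Omega).\tag{20}$$
Set $D_1=(\mathrm{Id}-\Pi_1)D$. By (13) and (15),
$$\xi:=u-RIu=H^2D_1f+e,\qquad\|e\|_0\le CH^{(k+3)/2}\|f\|_k\quad(0\le k\le2m-1).\tag{21}$$
For $k=0$ and $k=1$, the same bound holds for $\xi$. We define
$$F=R^*(\Gamma-W^*ZD_0)+T^*D_1.$$
This operator is local. It satisfies $F^*\mathbf 1=\mathbf 1$, so it preserves integrals. Relations (10), (20) and (21) give
$$\mathcal L_{\mathcal T}Iu=Ff+H^{-2}T^*e.$$

**Stability.** For $v\in P^0$, lemma 1 yields
$$(\mathcal L_{\mathcal T}(Iu-\hat u),v)_0=H^{-2}(e,Tv)_0\le CH^{-1}\|e\|_0\,|v|_H,$$
$$(\mathcal L_{\mathcal T}(u_{\mathcal T}-\hat u),v)_0=(f,v-F^*v)_0\le CH\|f\|_0\,|v|_H.$$
With (19) we deduce
$$|Iu-\hat u|_H\le CH^{(k+1)/2}\|f\|_k\qquad(0\le k\le2m-1),\tag{22}$$
$$|Iu-u_{\mathcal T}|_H\le CH^{(k+1)/2}\|f\|_k\qquad(k=0,1).\tag{23}$$
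Testing the scheme with $u_{\mathcal T}$ also gives $|u_{\mathcal T}|_H\le C\|f\|_0$.

**Proof of (c).** We have $u=\Phi u+\sigma H^2\Gamma f$. Set
$$\mathcal U(v,f)=\Phi Rv+H^2(\Phi D_1+\sigma\Gamma)f.$$
By (21), $u-\mathcal U(\hat u,f)=\Phi R(Iu-\hat u)+\Phi e$. The operator $H\nabla\Phi R$ is local and vanishes on constants. So the gradient of this difference has norm at most $C|Iu-\hat u|_H+CH^{-1}\|e\|_0$. We conclude with (21) and (22) for $k=2m-1$.

**A discrete Green formula.** Let $v\in P^0$ and $w\in H^1(\Omega)$. We split $w=(w-Iw)+Iw$, and use (20) and then (8). This gives
$$(\mathcal L_{\mathcal T}v,w)_0=(A\nabla\Gamma Rv,\nabla w)_0+\sum_{j=1}^3(Y_jv,T_jw)_0,\tag{24}$$
where
$$\begin{aligned}Y_1&=\mathcal L_{\mathcal T},&Y_2&=H^{-2}T,&Y_3&=-H^{-2}ZWR,\\ T_1&=\mathrm{Id}-I,&T_2&=\mathrm{Id}-RI,&T_3&=W.\end{aligned}$$
The operators $T_j$ and $H^2Y_j$ are local and vanish on constants.

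We have $\|Y_1u_{\mathcal T}\|_0\le\|f\|_0$. Next,
$$Y_2Iu=\mu H^{-2}I^*I\xi-\mathcal L_H(u-\xi),\qquad Y_3Iu=-H^{-2}ZW(u-\xi).$$
By (5) and (10), both have norm at most $C\|f\|_0+CH^{-2}\|\xi\|_0$. Lemma 1 gives $\|Y_j(u_{\mathcal T}-Iu)\|_0\le CH^{-1}|u_{\mathcal T}-Iu|_H$. With (21) and (23) we obtain
$$\|Y_ju_{\mathcal T}\|_0\le CH^{(k-1)/2}\|f\|_k\qquad(j=1,2,3,\quad k=0,1).\tag{25}$$

**Proof of (b).** With the operators $T_j^\flat$ of lemma 1, set
$$\mathcal G_{\mathcal T}v=A\nabla\Gamma Rv+H\sum_{j=1}^3(T_j^\flat)^*Y_jv.$$
The operator $H\mathcal G_{\mathcal T}$ is local and vanishes on constants. By (24), $(\mathcal G_{\mathcal T}v,\nabla w)_0=(\mathcal L_{\mathcal T}v,w)_0$ for all $w\in H^1(\Omega)$. This gives the divergence and the normal trace.

For the error we decompose
$$u-\Gamma Ru_{\mathcal T}=(u-\Gamma u)+\Gamma\xi+\Gamma R(Iu-u_{\mathcal T}).$$
By (9), (21) and (23), each term has a gradient of norm at most $CH\|f\|_1$. With (25) for $k=1$ we get $\|p-\mathcal G_{\mathcal T}u_{\mathcal T}\|_0\le CH\|f\|_1$. The divergence of this field is $\Pi_0f-f$, whose norm is at most $CH\|f\|_1$ by lemma 1.

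**Proof of (a).** Let $w$ solve (1) with the source $g=u-u_{\mathcal T}$. By (24),
$$(g,u-\Gamma Ru_{\mathcal T})_0=(f,w-\Pi_0w)_0+\sum_{j=1}^3(Y_ju_{\mathcal T},T_jw)_0.$$
By lemma 1, the first term and the term $j=1$ are at most $CH\|f\|_0\|\nabla w\|_0\le CH\|f\|_0\|g\|_0$.

For $j=2,3$, relations (21) and (5) applied to $w$ give $\|T_jw\|_0\le CH^{3/2}\|g\|_0$. By (25), $\|Y_ju_{\mathcal T}\|_0\le CH^{-1/2}\|f\|_0$. These two terms therefore obey the same bound.

Lastly, $\|\Gamma Ru_{\mathcal T}-u_{\mathcal T}\|_0\le CH|u_{\mathcal T}|_H\le CH\|f\|_0$. Hence $\|g\|_0^2\le CH\|f\|_0\|g\|_0$. ∎

**Corollary 1.** *Every two-point scheme that satisfies (a) also satisfies*
$$\|e^{-t\mathcal L}v-e^{-t\mathcal L_{\mathcal T}}\Pi_0v\|_0\le C\,\frac ht\,\|v\|_0\qquad(t>0,\ v\in L^2(\Omega)).$$

The operator $-\mathcal L_{\mathcal T}$ generates a reversible Markov chain on the cells. The corollary thus gives an approximation of the type considered in [30], with a rate that is uniform over measurable tensors.

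*Proof.* Both semigroups fix the constants, so we work with functions of zero mean. Let $\mathcal S$ and $\mathcal S_{\mathcal T}$ be the nonnegative self-adjoint operators $f\mapsto u$ and $f\mapsto u_{\mathcal T}$. Then
$$(\lambda+\mathcal L)^{-1}-(\lambda+\mathcal L_{\mathcal T})^{-1}\Pi_0=(\mathrm{Id}+\lambda\mathcal S)^{-1}(\mathcal S-\mathcal S_{\mathcal T})(\mathrm{Id}+\lambda\mathcal S_{\mathcal T})^{-1}.$$
On the rays $\arg\lambda=\pm3\pi/4$ this operator has norm at most $Ch$. We multiply by $e^{t\lambda}$ and integrate along these rays. ∎

## 5. Retrieving the scheme with one transmissibility per face

**Theorem 2.** *Let $d\ge3$. There are $h_0>0$ and $C$, depending only on $\Omega$, $\kappa$ and $m$, with the following property. For every tensor $A$ as in section 1 and every conforming simplicial mesh of size $h\le h_0$, there is a two-point scheme that satisfies (a), (b) and (c), and for which $\tau_{KL}>0$ if and only if $K$ and $L$ share a face.*

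On tetrahedra this is a five-point scheme, the counterpart of the four-point scheme of [13, 22]. The shape of the cells is arbitrary. In contrast with (18), the ratio between the largest and the smallest transmissibility is not controlled.

Let $\ell=\Lambda h$ with $\Lambda\ge1$, and let $\mathcal T'=\{V_s\}$ be the Voronoi partition of $\Omega$ for a maximal $\ell$-separated set. We apply the construction of section 3 to $\mathcal T'$, and obtain transmissibilities $\tau'_{st}$. The length $H$ is now a constant multiple of $\ell$, and no constant depends on $\Lambda$ so far.

A pair $\{s,t\}$ with $\tau'_{st}>0$ is called a *link*. A family of cells is *face-connected* if any two of them are joined, within the family, by a chain of cells in which consecutive ones share a face.

**Lemma 3.** *Let $d\ge3$. For some $\Lambda\le C$, the cells of $\mathcal T$ can be divided into nonempty face-connected clusters $\mathcal C_s$ with two properties. Every point of $\mathcal C_s$ lies within distance $C\ell$ of $V_s$. For every link $\{s,t\}$, the clusters $\mathcal C_s$ and $\mathcal C_t$ share a face.*

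The proof is given in Annex C. It is the only place where $d\ge3$ is used.

*Proof of theorem 2.* For $0<\eta\le1$, we give the internal faces of $\mathcal T$ the following transmissibilities:

- $1/\eta$ on each face interior to a cluster;
- $\tau'_{st}$ on one chosen face between $\mathcal C_s$ and $\mathcal C_t$, for each link;
- $\eta$ on all the other faces.

Let $E:P^0(\mathcal T')\to P^0(\mathcal T)$ assign to $\mathcal C_s$ the value taken on $V_s$. This operator is local, because $|\mathcal C_s|\le C|V_s|$, and $E\mathbf 1=\mathbf 1$. Let $E'$ be the left inverse of $E$ that reads the value in one fixed cell of each cluster. It has reach $C\ell$.

Take a source $g\in P^0(\mathcal T)$ with zero mean. The faces of the first two kinds form a connected graph, so the energy identity bounds the discrete solution uniformly in $\eta$. It also shows that the jumps inside the clusters tend to zero with $\eta$. Testing with the functions in the image of $E$, we see that the solution tends to $EU$, where
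$$\mathcal L_{\mathcal T'}U=E^*g.\tag{26}$$
The mesh is fixed and the spaces have finite dimension, so this convergence is uniform for $\|g\|_0\le1$. It is enough to prove the estimates in the limit, and then to fix $\eta$ small.

**Proof of (a).** For $g=\Pi_0f$, relation (26) and lemma 1 give
$$(\mathcal L_{\mathcal T'}(U-u_{\mathcal T'}),v)_0=(f,Ev-v)_0\le CH\|f\|_0|v|_H\qquad\text{for }v\in P^0(\mathcal T').$$
Therefore
$$|U-u_{\mathcal T'}|_H\le CH\|f\|_0,\qquad\|EU-U\|_0\le CH|U|_H\le CH\|f\|_0.\tag{27}$$
By theorem 1 and lemma 1, $u-EU$ is within $CH\|f\|_0$ of a constant. Since it has zero mean, (a) follows.

**Proof of (b).** Let $v\in P^0(\mathcal T)$ and $w\in H^1(\Omega)$, and let $\bar w$ be the projection of $w$ onto $P^0(\mathcal T')$. Then
$$(\mathcal L_{\mathcal T}v,w)_0=(\mathcal G_{\mathcal T'}E'v,\nabla w)_0+(\mathcal L_{\mathcal T}v,w-E\bar w)_0+\sum_{\{s,t\}}\Delta_{st}(v)\,(\bar w_s-\bar w_t).$$
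The sum runs over the pairs of clusters that share a face. The number $\Delta_{st}(v)$ is the sum of the fluxes $\tau_{KL}(v_K-v_L)$ from $\mathcal C_s$ to $\mathcal C_t$, minus $\tau'_{st}((E'v)_s-(E'v)_t)$.

Apply lemma 1 to $T_4w=w-E\bar w$. By the Poincaré inequality and the Riesz theorem, we also have $\bar w_s-\bar w_t=(q_{st},\nabla w)_0$, for a field $q_{st}$ supported within distance $C\ell$ of $V_s$. The operator
$$\mathcal G_{\mathcal T}v=\mathcal G_{\mathcal T'}E'v+H(T_4^\flat)^*\mathcal L_{\mathcal T}v+\sum_{\{s,t\}}\Delta_{st}(v)\,q_{st}$$
has reach $Ch$, and it has the required divergence and normal trace.

Now take $v=u_{\mathcal T}$. The second term has norm at most $CH\|f\|_0$, and the third tends to zero with $\eta$. The first tends to $\mathcal G_{\mathcal T'}U$. By lemma 1 and (27), this limit is within $CH\|f\|_0$ of $\mathcal G_{\mathcal T'}u_{\mathcal T'}$. Theorem 1 gives the $L^2$ bound, and the divergence of the error is again $\Pi_0f-f$.

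**Proof of (c).** Let $F'$ and $\mathcal U'$ be the operators of theorem 1 for $\mathcal T'$. Set $F=(E')^*F'$ and $\mathcal U(v,f)=\mathcal U'(E'v,f)$. Since $E'\mathbf 1=\mathbf 1$, the operator $F$ preserves integrals. For $g=Ff$, equation (26) reads $\mathcal L_{\mathcal T'}U=F'f$, and $E'\hat u$ tends to $U$ up to a constant. The estimate follows from theorem 1. ∎

## Conclusion

Every uniformly elliptic symmetric diffusion problem with Neumann conditions on a convex polytope can be approximated at first order, on any mesh, by a local two-point scheme. Anisotropy, roughness of the tensor and distortion of the mesh therefore do not force a choice between linearity, symmetry, conservation and the maximum principle. In dimension three and higher, they do not force a wider stencil either.

Three questions remain open. The first is the same estimate for the Dirichlet problem. The second is whether theorem 2 holds in the plane, where links cannot cross. The third is whether it holds with transmissibilities of bounded ratio on quasi-uniform meshes.

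## Annex A. Proof of lemma 1

Let $T$ be local with $T\mathbf 1=0$. For a suitable ball $B=B(z,CH)$, we have $Tw=T(1_B(w-w_B))$ on $Q_z$, where $w_B$ is the mean of $w$ on $B$. The Poincaré inequality on the convex set $B$ gives
$$\|Tw\|_{0,Q_z}\le CH\|\nabla w\|_{0,B}.$$
So $H^{-1}Tw|_{Q_z}$ is a bounded linear function of $\nabla w|_B$. We extend this function by continuity to the closure of the gradients, and by zero on their orthogonal complement in $L^2(B)^d$. Assembling these maps over the blocks defines $T^\flat$. It is local because the balls have bounded overlap.

For $w\in L^2(\Omega)$, set $\tilde w(x)=\int_\Omega\psi(x,y)w(y)\,dy$, where $\psi(x,\cdot)$ is the function $(H-|x-\cdot|)_+$ divided by its integral over $\Omega$. We have $|\psi|+H|\nabla_x\psi|\le CH^{-d}$, together with $\int\psi\,dy=1$ and $\int\nabla_x\psi\,dy=0$. Subtracting $w(x)$ under the integrals gives
$$H^{-1}\|w-\tilde w\|_0+\|\nabla\tilde w\|_0\le C|w|_H.$$
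The first assertion follows from the Poincaré inequality for $\tilde w$. The bound on $Tw$ follows from $Tw=HT^\flat\nabla\tilde w+T(w-\tilde w)$. ∎

## Annex B. Proof of proposition 2

The next lemma combines the Poincaré-Caccioppoli argument of [2, 6] with a comparison of volumes across scales, in the spirit of Colding and Minicozzi [10] and Li [26]. See also [20] for recent work on such approximation bounds.

**Lemma 4.** *For every $N\ge1$ there is $n_0=n_0(\Omega,\kappa,N)$ with the following property. For $x\in\Omega$ and $0<r\le\rho\le\frac14\operatorname{diam}\Omega$, there is a space $\mathcal V$ of functions harmonic in $B(x,r)$, of dimension at most $n_0$, such that every $v$ harmonic in $B(x,\rho)$ satisfies*
$$\inf_{v'\in\mathcal V}\|\nabla(v-v')\|_{0,B(x,r)}\le(2r/\rho)^N\,\|\nabla v\|_{0,B(x,\rho)}.$$

*Proof.* Let $\mathcal H_t$ be the Hilbert space of the functions harmonic in $B(x,t)$, taken modulo constants and normed by the $L^2$ norm of the gradient.

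A Cartesian grid of step $t/k$ cuts $B(x,2t)$ into at most $Ck^d$ convex pieces. Suppose that $v\in\mathcal H_{2t}$ has the same mean $\bar v$ on all of them. The Caccioppoli and Poincaré inequalities then give
$$\|\nabla v\|_{0,B(x,t)}\le\frac Ct\|v-\bar v\|_{0,B(x,2t)}\le\frac Ck\|\nabla v\|_{0,B(x,2t)}.$$
Hence the singular values of the restriction $\mathcal H_{2t}\to\mathcal H_t$ satisfy $s_i\le Ci^{-1/d}$.

Horn's inequality [23] states that $\prod_{i\le\nu}s_i(T_1T_2)\le\prod_{i\le\nu}s_i(T_1)s_i(T_2)$ for compact operators. Let $j$ be the largest integer with $2^jr\le\rho$. The case $j=0$ is trivial. Otherwise, the singular values of the restriction $\mathcal H_{2^jr}\to\mathcal H_r$ satisfy
$$s_\nu\le\Big(\prod_{i\le\nu}s_i\Big)^{1/\nu}\le\big(C(\nu!)^{-1/(\nu d)}\big)^j\le\big(C(e/\nu)^{1/d}\big)^j.$$
We choose $\nu=n_0$ so that the last term is at most $2^{-Nj}\le(2r/\rho)^N$. The space $\mathcal V$ is spanned by the first $n_0$ left singular vectors. ∎

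**The local spaces.** Let $\rho=\sqrt H$ and $B_z=B(z,3H)$. Take a maximal $\rho$-separated family of points $y\in\Omega$. The balls $B(y,2\rho)$ have bounded overlap. For each block, one of them contains $B(z,\rho)$, and we denote it $B_z^+$. Let $\mathcal V_z$ be spanned by the restrictions to $B_z$ of:

- the constants;
- the space of lemma 4 for the centre $z$, the radii $3H$ and $\rho$, and $N=d+2m$;
- the functions $G_{B_z^+}\pi-G_{B_z}\pi$, for the polynomials $\pi$ of degree at most $2m-2$.

These functions are harmonic in $B_z$, and $\dim\mathcal V_z\le n$ for a constant $n$.

**Approximation.** Let $f\in H^k(\Omega)$ with $0\le k\le2m-1$. On each large ball $B^+$, the Bramble-Hilbert lemma gives a polynomial $\pi$ of degree less than $k$ such that
$$\|f-\pi\|_{0,B^+}\le C\rho^k\|f\|_{k,B^+}.$$
We take $\pi=0$ if $k=0$. On $B_z$ we write
$$u-G_{B_z}f=(u-G_{B_z^+}f)+(G_{B_z^+}-G_{B_z})\pi+(G_{B_z^+}-G_{B_z})(f-\pi).$$
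The first term is harmonic in $B(z,\rho)$, and its gradient has norm at most $C\|f\|_0$. The second belongs to $\mathcal V_z$. So there is $v_z\in\mathcal V_z$ such that $e_z=u-G_{B_z}f-v_z$ has zero mean on $B_z$ and
$$\|\nabla e_z\|_{0,B_z}\le CH^{N/2}\|f\|_0+\|\nabla G_{B_z^+}(f-\pi)\|_{0,B_z}+CH\|f-\pi\|_{0,B_z}.$$
There are at most $CH^{-d}$ blocks. We sum the squares, first over the blocks attached to the same large ball and then over the large balls. With (4) and the Poincaré inequality,
$$\sum_z\|e_z\|_{0,B_z}^2\le CH^2\big(H^{N-d}+\rho^{2k+2}\big)\|f\|_k^2\le CH^{k+3}\|f\|_k^2.\tag{28}$$

**The basis.** Give $\mathcal V_z/\mathbb R$ the norm $\inf_{b\in\mathbb R}H^{-d}\int_{B_z}|v-b|$. By Auerbach's lemma, it has a basis of unit vectors whose coordinate forms have norm one. By the Hahn-Banach theorem, these forms read $\langle\theta_{z,i},\cdot\rangle$, with $\theta_{z,i}$ as in property 2.

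Let $\beta_{z,i}$ be the restriction to $Q_z$ of a representative of least $L^1$ norm of the $i$-th basis vector, extended by zero. Property 1 follows from (E1). We complete both families with zero functions up to the index $n$.

For $v\in\mathcal V_z$, the function $v-Xv$ is constant on $Q_z$. Define $Df=H^{-2}(\mathrm{Id}-X)G_{B_z}f$ on $Q_z$. The operator $D$ is local by (4). On $Q_z$, the function $u-Xu-H^2Df$ differs from $e_z-Xe_z$ by a constant. Since $\|Xe_z\|_{0,Q_z}\le C\|e_z\|_{0,B_z}$, estimate (13) follows from (28). ∎

## Annex C. Proof of lemma 3

The cells $V_s$ are convex, have diameter at most $2\ell$, and have measure at least $c\ell^d$. By (18), there is $C_3$ such that $\operatorname{diam}(V_s\cup V_t)\le C_3\ell$ for every link. Set $C_4=2C_3+1$.

We regard the cells of $\mathcal T$ as closed simplices. Those that contain a given point of $\Omega$ are face-connected, because a small ball remains connected when the faces of codimension two are removed. It follows that the cells meeting a connected subset of $\Omega$ form a face-connected family.

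**Drawing the links.** We choose points $y_s\in V_s$ one after the other. We require $y_s$ to be at distance at least $c\ell$ from the affine hull of any set of at most three earlier points that lie within $C_4\ell$ of $V_s$. The number of these hulls is bounded. Since $d\ge3$, each is contained in a hyperplane. For small $c$, their neighbourhoods cannot cover $V_s$, so the choice is possible.

As a result, any set of at most four of these points with diameter at most $C_4\ell$ spans a nondegenerate simplex whose heights are at least $c\ell$. Its barycentric coordinates are Lipschitz with constant $C/\ell$.

For a link $\{s,t\}$ and a point $x\in[y_s,y_t]$, let $\lambda_s(x)$ and $\lambda_t(x)$ be its barycentric coordinates, and set its other coordinates to zero. If two points of such segments are at distance at most $h$, the endpoints of the segments form a set of diameter at most $C_4\ell$. Hence all the coordinates of the two points differ by at most $C/\Lambda$. We fix $\Lambda$ so that $C/\Lambda<1/3$.

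Let $\Sigma_s$ be the star $\{\lambda_s\ge2/3\}$, and let $\Sigma_{st}$ be the closed middle third of $[y_s,y_t]$. By the choice of $\Lambda$:

- no cell meets two different stars;
- no cell meets two different middle thirds;
- a cell that meets $\Sigma_{st}$ meets no star other than $\Sigma_s$ or $\Sigma_t$.

**Joining the clusters.** Initially, let $\mathcal C_s$ consist of the cells meeting $\Sigma_s$. For each link, choose among the cells meeting $\Sigma_{st}$ a shortest chain from the initial $\mathcal C_s$ to the initial $\mathcal C_t$. Its intermediate cells belong to no initial cluster and to no other chain. We add them to $\mathcal C_s$. The clusters are now disjoint and face-connected, and they have the two properties of the lemma.

**Allocating the other cells.** Colour the indices with a bounded number of colours, so that two sets $V_s$ of the same colour are at distance greater than $\ell$. We treat the colours one after the other.

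For each index $s$ of the current colour, the cells meeting $V_s$ form a face-connected family. These families are disjoint, and each contains an allocated cell, namely a cell containing $y_s$. We allocate the free cells of each family one at a time, each to the cluster of an allocated neighbour in the same family.

The clusters remain face-connected. During one colour, the distance from $y_t$ to the farthest point of $\mathcal C_t$ increases by at most $2\ell+2h$, for every $t$. After the last colour all the cells are allocated, and each cluster $\mathcal C_t$ is still within distance $C\ell$ of $V_t$. ∎

## References

[1] I. Aavatsmark. An introduction to multipoint flux approximations for quadrilateral grids. *Comput. Geosci.* 6, 2002.

[2] I. Babuška, R. Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. *Multiscale Model. Simul.* 9, 2011.

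[3] I. Babuška, J. Osborn. Can a finite element method perform arbitrarily badly? *Math. Comp.* 69, 2000.

[4] J. Baranger, J.-F. Maitre, F. Oudin. Connection between finite volume and mixed finite element methods. *RAIRO Modél. Math. Anal. Numér.* 30, 1996.

[5] R. Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. *Probab. Theory Related Fields* 157, 2013.

[6] M. Bebendorf, W. Hackbusch. Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients. *Numer. Math.* 95, 2003.

[7] I. Blank, Z. Hao. The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators. *Comm. Anal. Geom.* 23, 2015.

[8] M. Camar-Eddine, P. Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. *Math. Models Methods Appl. Sci.* 12, 2002.

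[9] J. Cheeger, M. Gromov, M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. *J. Differential Geom.* 17, 1982.

[10] T. Colding, W. Minicozzi. Harmonic functions on manifolds. *Ann. of Math.* 146, 1997.

[11] M. Desbrun, R. Donaldson, H. Owhadi. Modeling across scales: discrete geometric structures in homogenization and inverse homogenization. In *Multiscale Analysis and Nonlinear Dynamics*, Wiley, 2013.

[12] J. Droniou. Finite volume schemes for diffusion equations: introduction to and review of modern methods. *Math. Models Methods Appl. Sci.* 24, 2014.

[13] F. Dubois, I. Greff, C. Pierre. Raviart-Thomas finite elements of Petrov-Galerkin type. arXiv:1710.04395.

[14] R. Eymard, T. Gallouët, R. Herbin. Finite volume methods. In *Handbook of Numerical Analysis* VII, North-Holland, 2000.

[15] R. Eymard, T. Gallouët, R. Herbin. Optimal error bounds for the two point flux approximation finite volume scheme. arXiv:2405.16985.

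[16] J. Fehrenbach, J.-M. Mirebeau. Sparse non-negative stencils for anisotropic diffusion. *J. Math. Imaging Vision* 49, 2014.

[17] L. Grasedyck, I. Greff, S. Sauter. The AL basis for the solution of elliptic problems in heterogeneous media. *Multiscale Model. Simul.* 10, 2012.

[18] P. Gyrya, L. Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. *Astérisque* 336, 2011.

[19] Q. Han, F. Lin. *Elliptic Partial Differential Equations*, second edition. American Mathematical Society, 2011.

[20] M. Hauck, C. Ma, D. Peterseim. Local approximation of $A$-harmonic functions and the super-localization conjecture. arXiv:2610.25230.

[21] M. Hauck, D. Peterseim. Super-localization of elliptic multiscale problems. *Math. Comp.* 92, 2023.

[22] R. Herbin. An error estimate for a finite volume scheme for a diffusion-convection problem on a triangular mesh. *Numer. Methods Partial Differential Equations* 11, 1995.

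[23] A. Horn. On the singular values of a product of completely continuous operators. *Proc. Natl. Acad. Sci. USA* 36, 1950.

[24] E. Keilegavlen, J. M. Nordbotten, I. Aavatsmark. Sufficient criteria are necessary for monotone control volume methods. *Appl. Math. Lett.* 22, 2009.

[25] C. Le Potier. Schéma volumes finis monotone pour des opérateurs de diffusion fortement anisotropes sur des maillages de triangles non structurés. *C. R. Math. Acad. Sci. Paris* 341, 2005.

[26] P. Li. Harmonic sections of polynomial growth. *Math. Res. Lett.* 4, 1997.

[27] A. Målqvist, D. Peterseim. Localization of elliptic multiscale problems. *Math. Comp.* 83, 2014.

[28] J. M. Nordbotten, I. Aavatsmark, G. T. Eigestad. Monotonicity of control volume methods. *Numer. Math.* 106, 2007.

[29] A. Sikora. Riesz transform, Gaussian bounds and the method of wave equation. *Math. Z.* 247, 2004.

[30] D. W. Stroock, W. Zheng. Markov chain approximations to symmetric diffusions. *Ann. Inst. H. Poincaré Probab. Statist.* 33, 1997.

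[31] C. Ye. An order-one lower bound on the error of scalable generalized multiscale finite element space constructions. arXiv:2607.13888.
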